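# A SHORT PROOF THAT THE PFAFFIAN CLOSURE IS O-MINIMAL

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove Speissegger's theorem on the Pfaffian closure using sets that can be approximated on finite and compact test sets. The proof needs no iterated limits and constructs no new cell decomposition.

## INTRODUCTION

This paper gives a short proof of the following theorem of Speissegger [12].

**Theorem.** *Each o-minimal expansion $\widetilde{\mathbb R}$ of the real field admits an o-minimal expansion $\mathcal P(\widetilde{\mathbb R})$ with the following property. If $\omega=a_1dx_1+\cdots+a_ndx_n$ is a 1-form of class $C^1$ on an open set $U\subseteq\mathbb R^n$, and $U,a_1,\dots,a_n$ are definable in $\mathcal P(\widetilde{\mathbb R})$, then so is every Rolle leaf of $\omega=0$.*

Rolle leaves are recalled in Section 1. The form $\omega$ may have zeros and need not be integrable.

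The plan is as follows. Sections 1 and 2 treat families of sets defined existentially from Rolle leaves, and bound the number of components of their members. In Section 3 we call a set $X$ *approximable* if one such family separates every finite subset of $X$ from every compact subset of its complement. This property passes directly to projections. It also implies that the boundary of $X$ lies in a closed, nowhere dense, approximable set. By counting points on lines, we deduce that the class of projections of closed approximable sets is closed under complements. The theorem follows in Section 4.

The earlier proofs known to us take one of two routes. The original proof [12] builds on Lion and Rolin [10]; see also [5, 13]. It uses increasing unions of decreasing intersections of compact sets, and controls their boundaries by an induction comparing fibers of iterated Hausdorff limits with limits of fibers. The other route starts from Wilkie's theorem of the complement [14], as extended by Karpinski and Macintyre [7] and by Fornasiero and Servi [4]. It approximates boundaries by smooth manifolds, inductively along the construction of the Charbonnel closure. Both routes end with a decomposition by graphs of continuous functions. None of these three steps occurs here. We take one limit of a sequence of sets, in Proposition 3.4. We never need to show that our class contains the closures or the components of its members.

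Several ingredients are borrowed, and all of these are proved below. Lemmas 1.4 and 2.1 and Theorem 2.2 are the theory of Khovanskii [9] and of Moussu and Roche [11], in the o-minimal form due to van den Dries and Speissegger [12]. We shorten it by using finitely many fixed distance functions in place of a generic one. Enclosing a boundary in a limit of sets of critical values is an idea from [10, 12, 14], and Lemma 2.6 is implicit in [12, 3.11]. Lemma 2.9 is a case of Vitushkin's entropy bound, with the grid argument given by Friedland and Yomdin [6]. Counting points in fibers is familiar from proofs of Gabrielov's theorem of the complement [1]. Approximation on finite sets appears in [12, 4.4], after o-minimality has been established. Our contribution is Definition 3.1 and the argument built on it in Section 3.

**Conventions.** Manifolds are embedded $C^1$ submanifolds of Euclidean spaces and may be empty. Components are connected components. We write $\operatorname{bd}(X)$ for the boundary of $X$, and $X_x:=\{y:(x,y)\in X\}$ for its fibers. Distances are Euclidean, with $\operatorname{dist}(x,\emptyset)=\infty$. The space $\mathbb R^0$ is a point. A set is **meagre** if it is a countable union of nowhere dense sets.

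In Sections 1–3 we fix an o-minimal expansion $\widetilde{\mathbb R}$ of the real field, and "definable" refers to $\widetilde{\mathbb R}$, with parameters. We use two standard facts about it [2, 3].

(O1) Given finitely many definable subsets of $\mathbb R^m$, there is a finite partition of $\mathbb R^m$ into definable $C^1$ cells such that each given set is a union of cells. A $C^1$ cell of dimension $d$ is a manifold definably $C^1$-diffeomorphic to $\mathbb R^d$.

(O2) The boundary of a definable subset of $\mathbb R^d$ has dimension less than $d$.

Below, "cell" means "definable $C^1$ cell". From analysis we use the rank theorem, uniqueness for ordinary differential equations, the theorems of Baire and Arzelà–Ascoli, and the Kuratowski–Ulam theorem [8, 8.41]: if $Z\subseteq\mathbb R^n\times\mathbb R$ is meagre, then $Z_x$ is meagre for all $x$ outside a meagre subset of $\mathbb R^n$.

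## 1. Intersections of Rolle Leaves

Let $\omega$ be a 1-form of class $C^1$ on an open set $U\subseteq\mathbb R^m$, and let $U'$ be the open set where $\omega\neq0$. A **Rolle leaf** of $\omega=0$ is a maximal connected integral manifold $L$ of the hyperplane field $\ker\omega$ on $U'$ that is embedded, is closed in $U'$, and satisfies

(R) for every $C^1$ curve $\gamma:[0,1]\to U$ with both endpoints in $L$, the function $t\mapsto\omega(\gamma(t))(\gamma'(t))$ has a zero.

Such an $L$ is also a Rolle leaf for $\omega|U'$, which is definable if $\omega$ is. So we may discard the zeros of $\omega$. Neither connectedness nor maximality will matter.

**1.1. Definition.** A **form** on $U$ is a nowhere vanishing 1-form $\omega$ of class $C^1$. A **Rolle hypersurface** of $\omega$ is a nonempty manifold $L\subseteq U$, closed in $U$, that satisfies (R) and has $T_xL=\ker\omega(x)$ for all $x\in L$.

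**1.2. Example.** (1) By Rolle's theorem, each singleton $\{c\}\subseteq\mathbb R$ is a Rolle hypersurface of $dt$.

(2) Let $L$ be a Rolle hypersurface of $\omega$, and let $V\subseteq\mathbb R^k$ be open and nonempty. Then $L\times V$ is a Rolle hypersurface of the pullback of $\omega$ to $U\times V$. To check (R), project the curve to $U$.

**1.3. Definition.** Let $\omega_1,\dots,\omega_q$ be forms on $U$. A manifold $N\subseteq U$ is **adapted** to them if, for every $J\subseteq\{1,\dots,q\}$, the rank of the family $(\omega_i(x)|T_xN)_{i\in J}$ does not depend on $x\in N$. For $x\in N$ we put
$$H_x:=T_xN\cap\ker\omega_1(x)\cap\dots\cap\ker\omega_q(x).$$

**1.4. Lemma.** *Let $N$ be adapted to $\omega_1,\dots,\omega_q$, and let $J$ be maximal such that the $\omega_i(x)|T_xN$ with $i\in J$ are linearly independent. Let $L_i$ be a Rolle hypersurface of $\omega_i$ for each $i$. Then $W:=N\cap L_1\cap\dots\cap L_q$ is open and closed in $W_J:=N\cap\bigcap_{i\in J}L_i$. Moreover, $W$ is a manifold, closed in $N$, with tangent spaces $H_x$.*

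*Proof.* By the implicit function theorem, $W_J$ is a manifold with tangent spaces $T_xN\cap\bigcap_{i\in J}\ker\omega_i(x)$. These equal $H_x$ because $J$ is maximal. Since each $L_i$ is closed in $U$, the set $W$ is closed in $N$ and in $W_J$. It remains to show, for $x\in W$ and $i\notin J$, that $L_i$ contains a neighbourhood of $x$ in $W_J$.

After permuting coordinates, write points as $(u,v)\in\mathbb R^{m-1}\times\mathbb R$, where the coefficient of $dv$ in $\omega_i(x)$ is nonzero. On a suitable open box $V=V'\times I$ around $x$, the form $\omega_i$ is a nonvanishing multiple of $dv-a(u,v)\cdot du$ with $a$ of class $C^1$, and $L_i\cap V$ is the graph of a $C^1$ function $f:V'\to I$. Thus $\nabla f(u)=a(u,f(u))$.

Let $(u(t),v(t))$ be a $C^1$ curve in $W_J\cap V$ starting at $x$. It is tangent to $\ker\omega_i$, so both $v(t)$ and $f(u(t))$ solve
$$w'=a(u(t),w)\cdot u'(t),$$
with the same initial value. The right side is continuous, and locally Lipschitz in $w$. Hence the two solutions agree, and the curve lies in $L_i$. Such curves cover a neighbourhood of $x$ in $W_J$. □

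## 2. Khovanskii Theory for Pfaffian Families

In the next two statements, $\omega_1,\dots,\omega_q$ are definable forms on a definable open set $U$, and $D\subseteq U$ is definable.

**2.1. Lemma.** *The set $D$ has a finite partition into cells adapted to $\omega_1,\dots,\omega_q$.*

*Proof.* We use induction on $\dim D$. By (O1) we may assume that $D$ is a cell. The ranks of the families $(\omega_i(x)|T_xD)_{i\in J}$ are definable functions of $x$, so we can partition $D$ into cells on which they are all constant. The cells of dimension $\dim D$ are open in $D$, and therefore adapted. The inductive hypothesis applies to the others. □

**2.2. Theorem.** *There is a $K\in\mathbb N$ such that $D\cap L_1\cap\dots\cap L_q$ has at most $K$ components for every choice of Rolle hypersurfaces $L_i$ of $\omega_i$.*

*Proof.* We use induction on $\dim D+q$. By Lemma 2.1 we may assume that $D=N$ is an adapted cell, of dimension $d$ say. The case $q=0$ is then clear, so let $q>0$. Take $W$ and $J$ as in Lemma 1.4. Every component of $W$ is a component of $W_J$, so the inductive hypothesis applies if $|J|<q$. We may therefore assume that the forms are independent on each $T_xN$, so that $\dim H_x=d-q$.

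**Case $d=q$.** The set $N\cap L_1\cap\dots\cap L_{q-1}$ is a manifold of dimension 1, and $\omega_q$ vanishes on none of its tangent lines. By induction, its number of components is bounded independently of the $L_i$. Two distinct points of one component are joined in it by a $C^1$ curve with nowhere vanishing velocity. By (R) they cannot both lie in $L_q$. So the same bound holds for the number of points of $W$.

**Case $d>q$.** Let $\sigma=(\sigma_1,\dots,\sigma_d):N\to\mathbb R^d$ be a definable $C^1$ diffeomorphism. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$, and let $e_0:=0$. For $k=0,\dots,d$ put
$$\phi_k:=\|\sigma-e_k\|^2,\qquad Y_k:=\{x\in N: d\phi_k(x)\text{ vanishes on }H_x\}.$$
No point lies in all the $Y_k$, because $\phi_k-\phi_0=1-2\sigma_k$ for $k\ge1$ and $H_x\neq0$. Let $B$ be the union of the boundaries of the $Y_k$ relative to $N$. This set is definable and independent of the $L_i$, and $\dim B<d$ by (O2).

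Let $C$ be a component of $W$. It is closed in $N$, and the sublevel sets of $\phi_k$ are compact, so $\phi_k$ has a minimum on $C$. Thus $C$ meets every $Y_k$. But some $Y_k$ does not contain $C$, and $C$ is connected, so $C$ meets $B$. Hence $W$ has at most as many components as $B\cap L_1\cap\dots\cap L_q$, to which the inductive hypothesis applies. □

**2.3. Definition.** For $i=1,\dots,q$, let $\omega_i$ be a definable form on a definable open set $U_i\subseteq\mathbb R^{m_i}$. Let $D\subseteq\mathbb R^n\times U_1\times\dots\times U_q$ be definable. For each product $L=L_1\times\dots\times L_q$ of Rolle hypersurfaces $L_i$ of $\omega_i$, put
$$D[L]:=\{x\in\mathbb R^n:(x,y)\in D\text{ for some }y\in L\}.$$
A **Pfaffian family** in $\mathbb R^n$ is any collection of sets $D[L]$ in which $D$ and the forms are fixed and only $L$ varies. We allow $q=0$, in which case $D[L]=D$.

**2.4. Lemma.** *Let $\Phi(x,t)$ be a formula built with $\wedge$, $\vee$ and $\exists$ from definable conditions and from conditions $z\in A_j$, where $z$ is a tuple of variables. As each $A_j$ ranges over a given Pfaffian family and $t$ ranges over $\mathbb R^k$, the sets $\{x:\Phi(x,t)\}$ form a Pfaffian family.*

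*Proof.* Rewrite each occurrence of $z\in D[L]$ as $(\exists y\in L)\,(z,y)\in D$, with new variables $y$. Replace each parameter $t_i$ by a new variable $s_i$, bound by $(\exists s_i\in\{t_i\})$; see Example 1.2(1). These bounded quantifiers range over nonempty sets, so they can all be moved to the front. What follows them is a fixed definable condition. □

**2.5. Corollary.** *For each Pfaffian family $\mathcal A$ in $\mathbb R^n$ there is a $K\in\mathbb N$ such that $A\cap P$ has at most $K$ components for all $A\in\mathcal A$ and all affine subspaces $P\subseteq\mathbb R^n$.*

*Proof.* By Lemma 2.4 the sets $A\cap P$ form a Pfaffian family, so we may write them as $D[L]$. By Example 1.2(2), the set $\mathbb R^n\times L$ is an intersection of Rolle hypersurfaces of the pullbacks of $\omega_1,\dots,\omega_q$ to $\mathbb R^n\times U_1\times\dots\times U_q$. Theorem 2.2 bounds the number of components of $D\cap(\mathbb R^n\times L)$, and hence of its projection $D[L]$. □

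**2.6. Lemma.** *In the setting of Definition 2.3 there is a definable $D'\subseteq D$ such that, for every $L$, the set $D'[L]$ is meagre and $(D\setminus D')[L]$ is open.*

*Proof.* Partition $D$ into cells adapted to the list consisting of the pullbacks of the $\omega_i$ together with $dx_1,\dots,dx_n$. Let $N$ be one of these cells. Lemma 1.4, applied to the pullbacks alone, shows that $W:=N\cap(\mathbb R^n\times L)$ is a manifold whose tangent space at $p$ is their common kernel in $T_pN$. So the rank at $p$ of the projection $W\to\mathbb R^n$ equals the rank of the whole list on $T_pN$ minus the rank of the pullbacks on $T_pN$. This number $\rho(N)$ depends on neither $p$ nor $L$.

By the rank theorem, $N[L]$ is open if $\rho(N)=n$. If $\rho(N)<n$, then $N[L]$ is covered by countably many manifolds of dimension $\rho(N)$, so it is meagre. Let $D'$ be the union of the cells with $\rho(N)<n$. □

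**2.7. Remark.** Every definable $D\subseteq\mathbb R^m$ is the projection of a closed definable set $Y\subseteq\mathbb R^{2m}$. Indeed, by (O1), $D$ is the union of the images of finitely many continuous definable maps $\tau:\mathbb R^m\to\mathbb R^m$. Take for $Y$ the union of the sets $\{(\tau(u),u):u\in\mathbb R^m\}$.

**2.8. Proposition.** *For each Pfaffian family $\mathcal A$ in $\mathbb R^n$ there is a Pfaffian family $\mathcal Z$ of meagre subsets of $\mathbb R^n$ with the following property. If $A\in\mathcal A$ and $F\subseteq A$ is finite, then some $Z\in\mathcal Z$ meets every closed segment joining a point of $F$ to a point outside $A$.*

*Proof.* Write the members of $\mathcal A$ as $D[L]$. Take $Y$ as in Remark 2.7, and let $D_r\subseteq D$ be the projection of $\{p\in Y:\|p\|\le r\}$. The sets $D_r$ are compact and increase to $D$. Since $L$ is closed in $U_1\times\dots\times U_q$, the sets $D_r[L]$ are compact too, and they increase to $D[L]$.

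Put $G:=\{(x,y,r):(x,y)\in D_r\}$, so that $D_r[L]=G[L\times\{r\}]$. Take $G'\subseteq G$ from Lemma 2.6, and let $\mathcal Z$ consist of the meagre sets $G'[L\times\{r\}]$. Such a set contains every point of $D_r[L]$ that is not an interior point. As $D_r[L]$ is closed, it contains $\operatorname{bd}(D_r[L])$.

Given $A=D[L]$ and $F$, choose $r$ with $F\subseteq D_r[L]$. Every segment from $F$ to the complement of $A$ then meets $\operatorname{bd}(D_r[L])$. □

The last lemma of this section says that the meagre members of a Pfaffian family leave holes of uniform size.

**2.9. Lemma.** *Let $\mathcal Z$ be a Pfaffian family of meagre subsets of $\mathbb R^n$, with $n\ge1$, and let $Q$ be an open ball. There is a $\delta>0$ such that for every $Z\in\mathcal Z$ some $x\in Q$ satisfies $\operatorname{dist}(x,Z)\ge\delta$.*

*Proof.* Take $K$ from Corollary 2.5, and choose $k$ with $k^n>4^nK(k+1)^{n-1}$. Divide a closed cube inside $Q$ into a grid of $k^n$ equal closed cubes, and let $2\delta$ be their side length. Let $Z\in\mathcal Z$. The translations that move some vertex of the grid into $Z$ form a meagre set. So, after a small translation within $Q$, no vertex lies in $Z$. It suffices to find a cube of the grid that misses $Z$, since its centre will then do.

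Suppose that every cube meets $Z$. In each cube choose a face of least dimension that meets $Z$, counting the cube itself as a face. This face has positive dimension, and its relative boundary misses $Z$. Its relative interior therefore contains a component of $Z\cap P$, where $P$ is its affine span. Distinct faces have disjoint relative interiors, so at most $K$ chosen faces span the same $P$.

The faces of positive dimension span at most $2^n(k+1)^{n-1}$ affine subspaces, and each face belongs to at most $2^n$ cubes. Hence $k^n\le4^nK(k+1)^{n-1}$, a contradiction. □

## 3. Approximable Sets

**3.1. Definition.** A Pfaffian family $\mathcal A$ in $\mathbb R^n$ **approximates** a set $X\subseteq\mathbb R^n$ if, for every finite $F\subseteq X$ and every compact $C\subseteq\mathbb R^n\setminus X$, some $A\in\mathcal A$ contains $F$ and misses $C$. The set $X$ is **approximable** if some Pfaffian family approximates it.

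In particular, every member of a Pfaffian family is approximable.

**3.2. Lemma.** *Finite unions, preimages under linear maps, and coordinate projections of approximable sets are approximable. So are finite intersections of closed approximable sets.*

*Proof.* Let $\mathcal A$ and $\mathcal A'$ approximate $X$ and $X'$. In each case, let $F$ be a finite subset of the new set and $C$ a compact subset of its complement. We exhibit a set that contains $F$ and misses $C$. By Lemma 2.4, these sets form a Pfaffian family as $F$ and $C$ vary.

For $X\cup X'$, take $A\supseteq F\cap X$ in $\mathcal A$ and $A'\supseteq F\cap X'$ in $\mathcal A'$, both missing $C$. Use $A\cup A'$.

For $\lambda^{-1}(X)$ with $\lambda$ linear, take $A\supseteq\lambda(F)$ missing $\lambda(C)$. Use $\lambda^{-1}(A)$.

For $\Pi(X)$, where $\Pi:\mathbb R^n\times\mathbb R^k\to\mathbb R^n$ is the projection, choose a finite $F'\subseteq X$ with $\Pi(F')=F$. Choose a closed ball $B\subseteq\mathbb R^k$ with $F'\subseteq\mathbb R^n\times B$. The compact set $C\times B$ misses $X$, so some $A\supseteq F'$ in $\mathcal A$ misses $C\times B$. Use $\Pi(A\cap(\mathbb R^n\times B))$.

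For $X\cap X'$ with $X$ and $X'$ closed, cover $C$ by finitely many closed balls, each missing $X$ or $X'$. This gives $C=C_1\cup C_2$, with $C_1$ and $C_2$ compact and $C_1\cap X=C_2\cap X'=\emptyset$. Take $A\supseteq F$ in $\mathcal A$ missing $C_1$, and $A'\supseteq F$ in $\mathcal A'$ missing $C_2$. Use $A\cap A'$. □

**3.3. Lemma.** *If $X\subseteq\mathbb R^{n}\times\mathbb R$ is approximable, then the number of components of $X_x$ is bounded independently of $x\in\mathbb R^n$.*

*Proof.* Let $\mathcal A$ approximate $X$, and take $K$ from Corollary 2.5. If $X_x$ has more than $K$ components, there are
$$y_0<z_1<y_1<\dots<z_K<y_K$$
with all $y_i\in X_x$ and all $z_i\notin X_x$. Some $A\in\mathcal A$ contains all the points $(x,y_i)$ and none of the points $(x,z_i)$. Then $A\cap(\{x\}\times\mathbb R)$ has more than $K$ components, which is impossible. □

**3.4. Proposition.** *If $X\subseteq\mathbb R^n$ is approximable, then $\operatorname{bd}(X)$ lies in a closed, nowhere dense, approximable set.*

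*Proof.* We may assume that $n\ge1$. Let $\mathcal A$ approximate $X$, and take $\mathcal Z$ from Proposition 2.8. Choose increasing sequences of finite sets $F_j\subseteq X$ and $C_j\subseteq\mathbb R^n\setminus X$ whose unions are dense in $X$ and in $\mathbb R^n\setminus X$, respectively. For each $j$ some member of $\mathcal A$ contains $F_j$ and misses $C_j$. Hence some $Z_j\in\mathcal Z$ meets every segment from $F_j$ to $C_j$.

The functions $g_j(x):=\min\{1,\operatorname{dist}(x,Z_j)\}$ are 1-Lipschitz with values in $[0,1]$. After passing to a subsequence, they converge uniformly on compact sets to a continuous function $g$. We show that the closed set $Z:=g^{-1}(0)$ is as required.

Let $x\in\operatorname{bd}(X)$. For all large $j$, a given ball around $x$ meets both $F_j$ and $C_j$, and hence meets $Z_j$ by convexity. Thus $g(x)=0$, and so $\operatorname{bd}(X)\subseteq Z$.

If $Z$ contained an open ball $Q$, then $g_j\to0$ uniformly on $Q$, contrary to Lemma 2.9. So $Z$ is nowhere dense.

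Finally, let $F\subseteq Z$ be finite and $C\subseteq\mathbb R^n\setminus Z$ compact. Choose $\epsilon\in(0,1)$ with $g>\epsilon$ on $C$. For large $j$ we have $g_j<\epsilon$ on $F$ and $g_j>\epsilon$ on $C$. The set
$$\{x:\exists z\,(z\in Z_j\wedge\|x-z\|<\epsilon)\}$$
then contains $F$ and misses $C$. By Lemma 2.4 these sets form a Pfaffian family as $j$ and $\epsilon$ vary, so $Z$ is approximable. □

**3.5. Definition.** Let $\mathcal S_n$ consist of the projections to $\mathbb R^n$ of the closed approximable subsets of $\mathbb R^{n+k}$, for all $k\ge0$. Put $\mathcal S:=\bigcup_n\mathcal S_n$.

**3.6. Lemma.**

1. *$\mathcal S$ contains all definable sets and all Rolle hypersurfaces of definable forms.*
2. *A set defined from members of $\mathcal S$ by a formula built with $\wedge$, $\vee$ and $\exists$ belongs to $\mathcal S$.*
3. *For $X\in\mathcal S_{n+1}$, the number of components of $X_x$ is bounded independently of $x\in\mathbb R^n$.*
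4. *For $X\in\mathcal S_n$, there is a meagre $Z\in\mathcal S_n$ containing $\operatorname{bd}(X)$.*

*Proof.* (1) Definable sets belong to $\mathcal S$ by Remark 2.7. Let $L$ be a Rolle hypersurface of a definable form on $U$, and write $U$ as the projection of a closed definable set $Y$. The set $\{(x,u)\in Y:x\in L\}$ projects onto $L$. It is closed because $L$ is closed in $U$, and it is a member of a Pfaffian family.

(2) Write each member of $\mathcal S$ in the formula as the projection of a closed approximable set, and move all quantifiers to the front. The quantifier-free part defines a finite union of finite intersections of linear preimages of closed approximable sets. This set is closed, and it is approximable by Lemma 3.2.

By Lemma 3.2 every member of $\mathcal S$ is approximable. So (3) and (4) follow from Lemma 3.3 and Proposition 3.4. □

The next proof uses nothing about $\mathcal S$ beyond these four properties.

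**3.7. Proposition.** *If $X\in\mathcal S_n$, then $\mathbb R^n\setminus X\in\mathcal S_n$.*

*Proof.* We use induction on $n$, applying 3.6(1) and 3.6(2) without further mention. The case $n=0$ is clear. Let $n\geq 1$, and assume that $\mathcal S_m$ is closed under complements for all $m<n$.

For $m\ge1$ and $Z\in\mathcal S_m$, the sets
$$E_k(Z):=\{x\in\mathbb R^{m-1}:Z_x\text{ has at least }k\text{ points}\}$$
belong to $\mathcal S_{m-1}$. Let $K$ bound the number of components of the fibers $Z_x$, as in 3.6(3). A fiber with more than $K$ points contains an open interval. Therefore
$$E(Z):=\{x\in\mathbb R^{m-1}:Z_x\text{ is infinite}\}=E_{K+1}(Z)$$
belongs to $\mathcal S_{m-1}$. If $Z$ is meagre, then so is $E(Z)$, by the Kuratowski–Ulam theorem.

**Claim 1.** *Let $X,Z\in\mathcal S_n$. Suppose that $Z_x$ is finite and contains $\operatorname{bd}(X_x)$ for every $x\in\mathbb R^{n-1}$. Then $\mathbb R^n\setminus X\in\mathcal S_n$.*

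*Proof.* The fibers $Z_x$ have at most $K$ points, for some $K$. The sets $B_k:=E_k(Z)\setminus E_{k+1}(Z)$, for $0\le k\le K$, partition $\mathbb R^{n-1}$. They belong to $\mathcal S_{n-1}$ by the inductive hypothesis. For $x\in B_k$, the set $Z_x$ cuts $\mathbb R$ into $2k+1$ pieces, namely $k$ points and $k+1$ open intervals. Let $P_{k,l}$ be the set of $(x,y)$ such that $x\in B_k$ and $y$ lies in the $l$-th piece from the left. It is defined by
$$x\in B_k\ \wedge\ \exists z_1\dots\exists z_k\Big(z_1<\dots<z_k\ \wedge\ \bigwedge_i(x,z_i)\in Z\ \wedge\ \theta_{k,l}(y,z)\Big),$$
where $\theta_{k,l}$ is the appropriate condition $y=z_i$ or $z_i<y<z_{i+1}$, with $z_0=-\infty$ and $z_{k+1}=+\infty$. So the $P_{k,l}$ form a finite partition of $\mathbb R^n$ into members of $\mathcal S_n$.

Let $P$ be one of these sets. Each nonempty fiber $P_x$ is a point or an interval missing $\operatorname{bd}(X_x)$. It is therefore contained in $X_x$ or disjoint from it. With $\Pi:\mathbb R^n\to\mathbb R^{n-1}$ the projection, this gives
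$$P\setminus X=\{(x,y)\in P:x\notin\Pi(P\cap X)\}.$$
This set belongs to $\mathcal S_n$ by the inductive hypothesis. Taking the union over all $P$ proves Claim 1.

Call a set **sparse** if, for some coordinate direction, it meets every line in that direction in a finite set. The complement of a sparse $X\in\mathcal S_n$ belongs to $\mathcal S_n$: permute the coordinates and apply Claim 1 with $Z=X$.

**Claim 2.** *For $m\le n$, every meagre $Z\in\mathcal S_m$ is a finite union of sparse members of $\mathcal S_m$.*

*Proof.* We use induction on $m$. For $m=0$ the set $Z$ is empty, and is the empty union. For $m\ge1$ the meagre set $E:=E(Z)$ is a union of sparse sets $T_1,\dots,T_s\in\mathcal S_{m-1}$. Then $Z$ is the union of the sparse sets
$$Z\setminus(E\times\mathbb R),\quad Z\cap(T_1\times\mathbb R),\quad\dots,\quad Z\cap(T_s\times\mathbb R).$$
They all belong to $\mathcal S_m$, the first because $m-1<n$. This proves Claim 2.

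Now let $X\in\mathcal S_n$ be arbitrary. Take a meagre $Z\in\mathcal S_n$ containing $\operatorname{bd}(X)$, and put $M:=E(Z)\times\mathbb R$. Then $M$ is meagre, and both $M$ and its complement belong to $\mathcal S_n$. Since $\operatorname{bd}(X_x)\subseteq\operatorname{bd}(X)_x$, Claim 1 applies to the pair $X\setminus M$, $Z\setminus M$. By Claim 2, the set $X\cap M$ is a finite union of sparse members of $\mathcal S_n$. Thus $X$ is a finite union of sets whose complements belong to $\mathcal S_n$. The intersection of these complements is $\mathbb R^n\setminus X$. □

## 4. The Pfaffian Closure

For an expansion $\widetilde{\mathbb R}$ of the real field, let $\widetilde{\mathbb R}^+$ be its expansion by all Rolle leaves of all 1-forms of class $C^1$ that are definable in $\widetilde{\mathbb R}$, on open sets definable in $\widetilde{\mathbb R}$.

**4.1. Theorem.** *The structure $\widetilde{\mathbb R}^+$ is o-minimal whenever $\widetilde{\mathbb R}$ is.*

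*Proof.* Form $\mathcal S$ over $\widetilde{\mathbb R}$ as in Section 3. A Rolle leaf of $\omega=0$ is a Rolle hypersurface of the restriction of $\omega$ to the set where $\omega\ne0$. So by 3.6(1), $\mathcal S$ contains all the added leaves, as well as all sets definable in $\widetilde{\mathbb R}$. By 3.6(2), Proposition 3.7 and induction on formulas, it contains every set definable with parameters in $\widetilde{\mathbb R}^+$. By 3.6(3) with $n=0$, each member of $\mathcal S_1$ is a finite union of points and intervals. □

*Proof of the theorem of the introduction.* Put $\widetilde{\mathbb R}_0:=\widetilde{\mathbb R}$ and $\widetilde{\mathbb R}_{k+1}:=(\widetilde{\mathbb R}_k)^+$. By Theorem 4.1 each $\widetilde{\mathbb R}_k$ is o-minimal. Let $\mathcal P(\widetilde{\mathbb R})$ be the expansion of $\widetilde{\mathbb R}$ by the leaves added at all stages.

A formula involves finitely many symbols, so every set definable in $\mathcal P(\widetilde{\mathbb R})$ is definable in some $\widetilde{\mathbb R}_k$. Hence $\mathcal P(\widetilde{\mathbb R})$ is o-minimal. For the same reason, if $U$ and $\omega$ are as in the theorem, they are definable in some $\widetilde{\mathbb R}_k$. Every Rolle leaf of $\omega=0$ is then definable in $\widetilde{\mathbb R}_{k+1}$, and so in $\mathcal P(\widetilde{\mathbb R})$. □

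## References

[1] E. Bierstone and P. Milman, Semianalytic and subanalytic sets, Publ. Math. IHÉS, **67** (1988), 5–42.

[2] L. van den Dries, Tame Topology and O-minimal Structures, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

[3] L. van den Dries and C. Miller, Geometric categories and o-minimal structures, Duke Math. J., **84** (1996), 497–540.

[4] A. Fornasiero and T. Servi, Relative Pfaffian closure for definably complete Baire structures, Illinois J. Math., **55** (2011), 1203–1219. See also arXiv:0803.3560.

[5] S. Fratarcangeli, A first-order version of Pfaffian closure, Fund. Math., **198** (2008), 229–254.

[6] O. Friedland and Y. Yomdin, Vitushkin-type theorems, arXiv:1302.5373.

[7] M. Karpinski and A. Macintyre, A generalization of Wilkie's theorem of the complement, and an application to Pfaffian closure, Selecta Math. (N.S.), **5** (1999), 507–516.

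[8] A. Kechris, Classical Descriptive Set Theory, Springer-Verlag, 1995.

[9] A. Khovanskii, Fewnomials, Translations of Mathematical Monographs 88, American Mathematical Society, 1991.

[10] J.-M. Lion and J.-P. Rolin, Volumes, feuilles de Rolle de feuilletages analytiques et théorème de Wilkie, Ann. Fac. Sci. Toulouse Math. (6), **7** (1998), 93–112.

[11] R. Moussu and C. Roche, Théorie de Khovanskii et problème de Dulac, Invent. Math., **105** (1991), 431–441.

[12] P. Speissegger, The Pfaffian closure of an o-minimal structure, J. Reine Angew. Math., **508** (1999), 189–211. Statement numbers refer to arXiv:math/9710220.

[13] P. Speissegger, Pfaffian sets and o-minimality, in Lecture Notes on O-Minimal Structures and Real Analytic Geometry, Fields Institute Communications 62, Springer, 2012, 179–218.

[14] A. Wilkie, A theorem of the complement and some new o-minimal structures, Selecta Math. (N.S.), **5** (1999), 397–421.
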